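\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Convergence and Divergence of the Random Relaxed Newton Method for Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
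\maketitle

\begin{abstract}
We study Newton's method with independent random complex step sizes,
\[
Z_{k+1}=Z_k-\lambda_{k+1}DF(Z_k)^{-1}F(Z_k),
\]
for a polynomial map $F:\C^n\to\C^n$. For $n=1$, Sumi proved that suitable noise makes this method converge almost surely. We prove that for every $n\ge2$, every $d\ge3$ and a generic $F$ of degree $d$, the method converges almost surely to a root from every noncritical initial point. The noise does not depend on $n$, $d$ or $F$: it may be uniform on the disc $|\lambda-1|<1$, or Gaussian around $1$ with arbitrarily small variance. The exact rate of convergence and a logarithmic bound on the expected number of steps are also obtained. Two counterexamples show that Sumi's theorem does not extend in its original form. Orbits of special systems escape to infinity, and noise with compact support in the open disc fails on open sets of systems in high dimension.
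\end{abstract}

\section{Introduction}\label{sec:int}
Newton's method is the basic algorithm for solving a system of equations $F(z)=0$. Its behavior near a simple root is classical, but its global behavior is complicated even for one polynomial in one variable. Following Smale \cite{Smale}, an iterative method is called generally convergent if it finds a root for almost every input and almost every initial point. The following facts are known.
\begin{itemize}
\item Newton's method is not generally convergent \cite{Smale}. In degree at least $4$, no purely iterative rational method in one variable is (McMullen \cite{McM}).
\item If complex conjugation is allowed, then generally convergent methods exist, also for systems (Shub and Smale \cite{SS}).
\item The Weierstrass and Ehrlich--Aberth methods, which iterate in several variables, are not generally convergent \cite{RSS,GSS}.
\item For systems, the Newton map has points of indeterminacy. Its global dynamics is already intricate for two quadratic equations in $\C^2$ (Hubbard and Papadopol \cite{HP}).
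\end{itemize}

Sumi \cite{Sumi} found that noise removes McMullen's obstruction. Let $\lambda_1,\lambda_2,\dots$ be independent complex random variables with a common law $\nu$, and consider the random relaxed Newton method
\begin{equation}\label{e1.1}
Z_{k+1}=Z_k-\lambda_{k+1}DF(Z_k)^{-1}F(Z_k).
\end{equation}
Suppose that $\nu$ is absolutely continuous, and that its support is a compact subset of $\Lambda=\{|\lambda-1|<1\}$ whose interior contains $\{|\lambda-1|\le1/2\}$. Then, for every polynomial in one variable and every noncritical initial point, $Z_k$ converges almost surely to a root \cite[Theorem 1.4]{Sumi}. The step sizes are drawn without looking at $F$ or at the orbit, and no step is rejected. The problem of extending this theorem to systems of polynomials was raised by Truong et al.\ \cite{Truong}. The closest result in several variables that we know is due to Huynh and Engquist \cite{HE}. It concerns minimization on a torus with nondegenerate additive noise, so that the target can be reached from any point in a single step.

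The purpose of this paper is to solve the extension problem for generic systems of degree at least $3$ in every dimension, and to show where the extension fails. We allow equations $F=(f_1,\dots,f_n)$ of different degrees $d_1,\dots,d_n$ by relaxing each equation in proportion to its degree:
\begin{equation}\label{e1.2}
Z_{k+1}=Z_k-\lambda_{k+1}DF(Z_k)^{-1}WF(Z_k),\qquad W=\diag(d_i/d),\quad d=\max_i d_i .
\end{equation}
When the degrees are equal, \eqref{e1.2} is exactly \eqref{e1.1}. We give three explicit algebraic conditions on $F$, which hold on a nonempty Zariski open set whenever all $d_i\ge3$. Under these conditions, and for a class of laws that includes the uniform law on $\Lambda$, the orbit of every noncritical point converges almost surely to a root. The statement differs from Sumi's in two respects: $F$ is generic, and the support of $\nu$ is not a compact subset of $\Lambda$. We prove that both changes are unavoidable.

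The main difficulty is recurrence. The noise acts along a single complex line, and near the critical hypersurface the steps are arbitrarily long. In one variable, infinity is a repelling fixed point, separated from the critical points. In several variables the critical hypersurface meets the hyperplane at infinity. An orbit that has been thrown far away may therefore be thrown farther before it has had time to return. We show that, for a generic system, this happens at most $n$ times outside an event of small probability.

The paper is organized as follows. Section \ref{sec:pre} introduces the conditions on $F$ and $\nu$, proves that the conditions on $F$ are generic, and estimates a single step. Section \ref{sec:con} proves the convergence theorem, and Section \ref{sec:div} gives the two counterexamples. Section \ref{sec:dis} contains examples and results for special systems, including quadratic ones.

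\section{Preliminary results and admissible systems}\label{sec:pre}
Throughout, $n\ge2$ and $\lambda$ denotes a random variable with law $\nu$. Except in Section \ref{sec:div}, the noise is subject to the following conditions.
\begin{asp}\label{asp}\
\begin{itemize}
\item The law $\nu$ has a bounded density on $\C$, and $\E|1-\lambda|<1$.
\item The support of $\nu$ contains a sector $\{0<|\lambda|<r_0,\ |\arg\lambda|<\alpha_0\}$ with $r_0,\alpha_0>0$.
\end{itemize}
\end{asp}
Writing $1-w\lambda=(1-w)+w(1-\lambda)$, we see that
\begin{equation}\label{contr}
\E|1-w\lambda|<1\quad\text{for every }w\in(0,1].
\end{equation}
The letters $c,C$ denote positive constants that may depend on $F$ and $\nu$ and may change from line to line.

\subsection{Admissible systems}
Let $\Pol=\Pol(d_1,\dots,d_n)$ be the vector space of systems with $\deg f_i\le d_i$. For $x=(z,t)\in\C^n\times\C$, let $\widehat F(x)=(t^{d_i}f_i(z/t))_{i=1}^n$ be the homogenization of $F$. Put
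\[
A=\partial_z\widehat F,\qquad b=\partial_t\widehat F,\qquad J=\det A .
\]
Thus $D\widehat F=(A\ \ b)$, and $J$ is homogeneous of degree $h=\sum_i(d_i-1)$. In $\CP^n$ we consider the hyperplane at infinity $H=\{t=0\}$ and the critical set $\Sigma=\{J=0\}$. We call $F$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\widehat F$ has no zero on $H\cup\Sigma$.
\item[(A2)] $\Sigma$ contains no projective line.
\item[(A3)] There are no nonzero vectors $p_0,\dots,p_n\in\C^n$ with $A(p_j,0)\,p_{j+1}=0$ for $0\le j<n$.
\end{itemize}
Under (A1), the maps $F$ and $\widehat F(\cdot,0)$ are proper, and by B\'ezout's theorem $F$ has $d_1\cdots d_n$ roots, all simple.

\begin{thm}\label{generic}
If all $d_i\ge3$, then the admissible systems form a nonempty Zariski open subset of $\Pol$. In particular, their complement has Lebesgue measure zero.
\end{thm}

The proof uses the following dimension count, which is contained in the work of Dmytryshyn and Dopico \cite{DD}. We include a short argument. Let $S_j$ be the space of binary forms of degree $j$.

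\begin{lem}\label{matrix}
Let $m\ge1$. In the space of $m\times m$ matrices with entries in $S_2$, the matrices with identically zero determinant form a set of codimension at least $2m+1$.
\end{lem}
\begin{proof}
Ranks are taken over the field of rational functions. The rank of a singular matrix can be raised by exactly one by an arbitrarily small change in a suitable entry. Hence the matrices of rank $m-1$ are dense among the singular ones, and it suffices to count them.

Such a matrix $M$ satisfies $\phi M=0$ for a row vector $\phi\in S_j^m$, $j\le2(m-1)$, whose entries have no common zero on $\CP^1$. The kernel $\mathcal E$ of the surjection $\phi:\OO(2)^m\to\OO(j+2)$ is a direct sum of line bundles. The columns of $M$ are sections of $\mathcal E$ that span its generic fiber, so all these line bundles have nonnegative degree. Thus $H^1(\mathcal E)=0$, and $\phi:S_2^m\to S_{j+2}$ is onto. For every $\phi$ that occurs, the equation $\phi M=0$ therefore imposes $m(j+3)$ independent linear conditions on $M$. Up to a scalar, $\phi$ depends on $m(j+1)-1$ parameters. The difference is $2m+1$.
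\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The set where one of the three conditions fails is the projection to $\Pol$ of a closed subset of the product of $\Pol$ with a projective variety. It is therefore Zariski closed. The set $\mathcal U$ where (A1) holds contains $(z_i^{d_i}-1)_{i=1}^n$. It remains to show that (A2) and (A3) hold generically in $\mathcal U$.

For (A2) we use the following fact: if an algebraic cone meets a linear subspace in a set of codimension at least $k$ in that subspace, then the cone has codimension at least $k$. Fix a line $\ell$ and nonzero forms $q_i$ of degree $d_i-3$ on $\ell$.

If $\ell\not\subset H$, choose affine coordinates in which $\ell=\{z_2=\dots=z_n=0\}$. Then $F\mapsto A|_\ell$ is a linear map onto the space of matrices whose $i$th row has entries in $S_{d_i-1}$. Apply Lemma \ref{matrix} on the subspace of matrices $\diag(q_i)M$, where $M$ has entries in $S_2$. It shows that the condition $\ell\subset\Sigma$ has codimension at least $2n+1$. Such lines depend on only $2n-2$ parameters.

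If $\ell\subset H$, take $\ell=\{z_3=\dots=z_n=t=0\}$, and let $g$ be the restriction of $\widehat F$ to the corresponding plane. The first two columns of $A|_\ell$ form the matrix $Dg$. The other columns can be prescribed freely and independently of $g$. For $F\in\mathcal U$ the map $g$ has finite fibers, so $Dg$ has a nonzero $2\times2$ minor, say in the first two rows. If $n=2$, this gives $\ell\not\subset\Sigma$. If $n>2$, fix $g$ and consider the subspace on which the last $n-2$ columns vanish in the first two rows and equal $\diag(q_3,\dots,q_n)M$ in the other rows. On this subspace $J|_\ell=0$ if and only if $\det M=0$. Hence $\ell\subset\Sigma$ has codimension at least $2n-3$, whereas lines in $H$ depend on $2n-4$ parameters. Thus (A2) is generic.

Suppose that (A3) fails, and let $m\le n-1$ be the least index such that $p_{m+1}$ lies in the span of $p_0,\dots,p_m$. Then $p_0,\dots,p_m$ are linearly independent. Up to scalars, configurations $(p_0,\dots,p_{m+1})$ of this kind depend on
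\begin{equation}\label{params}
(m+1)(n-1)+m=n(m+1)-1
\end{equation}
parameters. Fix one, and use coordinates $u_0,\dots,u_{n-1}$ relative to a basis that starts with $p_0,\dots,p_m$. For $j<m$, the $i$th component of $A(p_j,0)p_{j+1}$ is the coefficient of $u_j^{d_i-1}u_{j+1}$ in $f_i$. For $j=m$ it is a nontrivial combination of the coefficients of $u_m^{d_i-1}u_l$, $l\le m$. Since $d_i\ge3$, different values of $j$ involve different monomials. We obtain $n(m+1)$ independent linear conditions on $F$, which is more than \eqref{params}. Thus (A3) is generic.
\end{proof}

\subsection{The Lyapunov function and the noise}
Let $F$ be admissible and let $\Omega=\{z\in\C^n:\det DF(z)\ne0\}$. Multiplying $F$ by a constant does not change \eqref{e1.2}, so we assume that $|J|\le1$ on the unit sphere. For $z\in\Omega$ put
\[
x=(z,1),\qquad y=\big(-A(x)^{-1}b(x),\,1\big),
\]
so that $D\widehat F(x)y=0$. By Euler's identity $Az+tb=dW\widehat F$, one step of \eqref{e1.2} sends $x$ to
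\begin{equation}\label{step}
x'=(1-\theta)x+\theta y,\qquad \theta=\lambda/d .
\end{equation}
We shall follow the quantities
\[
R=|x|,\qquad \delta=\frac{|J(x)|}{R^h},\qquad s=\frac{|y|}{R},\qquad V=\ln\frac R\delta .
\]
A prime denotes the value after one step, and a subscript $k$ denotes the value at $Z_k$. We have $R\ge1\ge\delta$, and the sublevel sets of $V\ge0$ are compact subsets of $\Omega$.

For a polynomial $P(\theta)=\sum_{j=0}^ha_j(1-\theta)^{h-j}\theta^j$, set $\|P\|=\max_j|a_j|$. This is a norm on the polynomials of degree at most $h$. Let $P_z(\theta)=J((1-\theta)x+\theta y)$. Its extreme coefficients are $a_0=J(x)\ne0$ and $a_h=J(y)$. Since $\nu$ has no atoms, an orbit that starts in $\Omega$ stays in $\Omega$ almost surely. We measure how exceptional a step is by
\[
\xi=\max\Big\{\big|\ln|\theta|\big|,\ \big|\ln|1-\theta|\big|,\ \ln\frac{\|P_z\|}{|P_z(\theta)|}\Big\}.
\]

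\begin{lem}\label{tail}
For all $z\in\Omega$ and $a\ge0$, we have $\PP\{\xi>a\}\le Ce^{-ca}$.
\end{lem}
\begin{proof}
We claim that $\PP\{|\theta-r|\le\eps(1+|r|)\}\le C\sqrt\eps$ for all $r\in\C$ and $0<\eps\le1/4$. If $|r|\le\eps^{-1/2}$, this follows from the bound on the density. Otherwise the event implies $|\theta|\ge\eps^{-1/2}/2$, and Markov's inequality applies.

A nonzero polynomial $P(\theta)=a_*\prod_j(\theta-r_j)$ of degree at most $h$ satisfies $\|P\|\le C|a_*|\prod_j(1+|r_j|)$. Applying the claim to each factor gives $\PP\{|P(\theta)|<e^{-a}\|P\|\}\le Ce^{-ca}$, uniformly in $P$. We use this for $P_z$, $\theta$ and $1-\theta$. The upper tails of $|\theta|$ and $|1-\theta|$ are controlled by Markov's inequality.
\end{proof}

\subsection{Estimates for one step}
We use the metric $\dist(x,y)=|x\wedge y|/(|x||y|)$ on $\CP^n$. The function $\delta$ is Lipschitz in this metric.

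\begin{lem}\label{onestep}
There are constants $C_0\ge1$ and $L_1$ such that the following assertions hold with $\Xi=C_0(1+\xi)$.
\begin{itemize}
\item[{\rm(i)}] For every $z\in\Omega$,
\begin{equation}\label{os1}
\frac1R\le s\le\frac{C_0}{\delta R},\qquad \ln R'\le V+\Xi,\qquad V'\le(h+2)V+\Xi .
\end{equation}
\item[{\rm(ii)}] If $V(z)\ge L_1$, then
\begin{gather}
\ln(1/\delta')\le h|\ln s|+\Xi,\qquad V'\le(h+1)\ln R'+\Xi,\label{os2}\\
\dist(x',x)\le C_0e^{2\xi}s,\qquad \dist(x',y)\le C_0e^{2\xi}/s .\label{os3}
\end{gather}
\end{itemize}
\end{lem}
\begin{proof}
The vector $A^{-1}b$ is homogeneous of degree zero. Cramer's rule at $x/|x|$ gives $1\le|y|\le C/\delta$, which is the bound on $s$. Next,
\begin{equation}\label{upper}
R'\le2e^\xi R\max\{1,s\}\le Ce^{\xi}R/\delta,\qquad |J(x')|\ge e^{-\xi}\|P_z\|\ge e^{-\xi}\delta .
\end{equation}
Since $V'=(h+1)\ln R'-\ln|J(x')|$, part (i) follows.

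The number $e^{-V}$ is the value of $|tJ|$ at $x/|x|$. By (A1) and compactness, there is $L_1$ such that $V\ge L_1$ implies $|\widehat F(x/|x|)|\ge c$. The bounded matrix $D\widehat F(x/|x|)$ maps $\alpha x+\beta y$ to $\alpha|x|\,dW\widehat F(x/|x|)$. Hence $|\alpha||x|\le C|\alpha x+\beta y|$, and the triangle inequality yields
\begin{equation}\label{angle}
|\alpha x+\beta y|\ge c\,(|\alpha||x|+|\beta||y|)\quad\text{for all }\alpha,\beta\in\C .
\end{equation}
In particular,
\begin{equation}\label{lower}
R'\ge ce^{-\xi}R\max\{1,s\}.
\end{equation}
Together with $x\wedge x'=\theta\,x\wedge y$ and $x'\wedge y=(1-\theta)\,x\wedge y$, this proves \eqref{os3}.

The pairs of unit vectors that satisfy \eqref{angle} form a compact set of linearly independent pairs. By (A2), the binary form $J(\alpha x/|x|+\beta y/|y|)$ therefore has a coefficient of modulus at least $c$. Consequently $\|P_z\|\ge cR^h\min\{1,s\}^h$. By \eqref{upper},
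\[
\delta'\ge ce^{-(h+1)\xi}\min\{s,1/s\}^h,
\]
which is the first inequality in \eqref{os2}. Finally, $s\ge1/R$ and \eqref{lower} give $|\ln s|\le\ln(R\max\{1,s\})\le\ln R'+\xi+C$. The second inequality follows after enlarging $C_0$.
\end{proof}

\section{Convergence}\label{sec:con}
We now state the main result. Let $T_\eps$ be the first time $k\ge0$ at which $Z_k$ is at distance less than $\eps$ from a root of $F$.

\begin{thm}\label{main}
Let $F$ be admissible and let Assumption \ref{asp} hold. For every initial point $z\in\Omega$, the sequence \eqref{e1.2} converges almost surely, and exponentially fast, to a root $Z_\infty$ of $F$. Moreover:
\begin{itemize}
\item[{\rm(a)}] For each $\eps>0$ there is a constant $C_\eps$, independent of $z$, such that
\[
\E_zT_\eps\le C_\eps\Big(1+\ln(1+|z|)+\ln^+\frac1{|\det DF(z)|}\Big).
\]
\item[{\rm(b)}] If the degrees are equal and $F(z)\ne0$, then
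\[
\lim_{k\to\infty}\frac{\ln|Z_k-Z_\infty|}{k}=\E\ln|1-\lambda|<0\quad\text{a.s.}
\]
\end{itemize}
\end{thm}

We first describe the argument. By \eqref{step}, a step with small $s$ multiplies $R$ by about $|1-\theta|$ and hardly moves the point in $\CP^n$. Such steps lead away from $H$, because $\E|1-\theta|<1$. A step with moderate $s$ leads away from $\Sigma$ by (A2), after which $s$ stays small. A step with large $s$ sends the point close to the kernel direction $y$, and (A3) limits the number of these steps. Proposition \ref{drift} turns these observations into a drift inequality for $V$. Lemmas \ref{access} and \ref{local} then deal with compact subsets of $\Omega$ and with neighborhoods of the roots.

Two general devices in the proof are known from stochastic population models. One is to estimate a logarithmic Lyapunov function over a long time interval, pathwise on a likely event and by the Cauchy--Schwarz inequality on its complement; see \cite{DNDY} and \cite[Section 4]{DN}. The other is to deduce global convergence from local convergence with probability close to one; see \cite[Section 3]{DN}, and \cite{HE} for a related argument.

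\begin{prop}\label{drift}
There are constants $L_0$ and $K$ with the following property. If $L=V(z)\ge L_0$, then there is a stopping time $\sigma$ such that $1\le\sigma\le KL$ a.s.\ and $\E_zV(Z_\sigma)\le\frac34L$.
\end{prop}
\begin{proof}
Let $\rho=\E|1-\theta|$, which lies in $(0,1)$ by \eqref{contr}, and let $\kappa=-\ln\rho$. Set
\[
\beta=\frac1{12(h+1)},\qquad\gamma=\frac\beta{h+1},\qquad\eta=\frac\gamma{4C_0},\qquad K_1=(2h+4)^{n+2},
\]
and $N=\lceil(n+2)(K_1L/\kappa+1)\rceil$. All inequalities below hold for $L\ge L_0$, where $L_0\ge2L_1$ is a sufficiently large constant.

Write $\theta_k,\xi_k$ for the variables of the step from $Z_{k-1}$ to $Z_k$. Let $\sigma$ be the first $k\ge1$ at which either $V_k\le L/2$, or
\begin{equation}\label{bad}
\xi_k>\eta L\quad\text{or}\quad\prod_{j=i+1}^k|1-\theta_j|>e^{\eta L}\rho^{k-i}\ \text{ for some }0\le i<k .
\end{equation}
Let $B$ be the event that \eqref{bad} holds for some $k\le N$. By Lemma \ref{tail} and Markov's inequality,
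\begin{equation}\label{PB}
\PP(B)\le CNe^{-c\eta L}+N^2e^{-\eta L}.
\end{equation}

We shall prove the following pathwise statement:
\begin{equation}\label{claim}
\text{if $m\le N$ and $m<\sigma$, then $m<N$ and $V_k\le K_1L$ for all $k\le m$.}
\end{equation}
Fix such an $m$. We have $V_k>L/2$ for $0\le k\le m$, and each of the first $m$ steps has $\xi\le\eta L$ and $\Xi\le\gamma L$. Lemma \ref{onestep}(ii) applies to these steps. The second inequality in \eqref{os2} gives
\begin{equation}\label{far}
\ln R_k\ge\frac{L/2-\gamma L}{h+1}\ge4\beta L\quad\text{for }1\le k\le m .
\end{equation}
For $0\le k<m$, call the step taken at time $k$ \emph{short} if $s_k\le e^{-\gamma L}$, \emph{long} if $s_k\ge e^{\gamma L}$, and \emph{medium} otherwise. By \eqref{os3} and $2\eta\le\gamma/2$,
\begin{equation}\label{moves}
\begin{aligned}
\dist(x_{k+1},x_k)&\le C_0e^{-\gamma L/2}&&\text{for a short step},\\
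\dist(x_{k+1},y_k)&\le C_0e^{-\gamma L/2}&&\text{for a long step}.
\end{aligned}
\end{equation}

\emph{Step 1. All steps after a medium step are short.} If the step at time $k$ is medium, then $\delta_{k+1}\ge e^{-(h+1)\gamma L}=e^{-\beta L}$ by \eqref{os2}. Suppose that $k<j<m$ and $\delta_j\ge\frac12e^{-\beta L}$. Then \eqref{os1} and \eqref{far} give $s_j\le2C_0e^{-3\beta L}$. So this step is short, and $\dist(x_{j+1},x_j)\le e^{-2\beta L}$ by \eqref{os3}. At most $N$ such steps change $\delta$ by at most $CNe^{-2\beta L}<\frac12e^{-\beta L}$. The assertion follows by induction on $j$.

\emph{Step 2. There are at most $n$ long steps.} For unit vectors $w_0,\dots,w_n\in\C^{n+1}$, put
\[
\Psi(w_0,\dots,w_n)=\sum_{i=0}^n|t(w_i)|+\sum_{i=0}^{n-1}|D\widehat F(w_i)w_{i+1}| ,
\]
where $t(w)$ is the last coordinate of $w$. This defines a continuous function on $(\CP^n)^{n+1}$. By (A3) it has a positive minimum.

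Suppose that long steps are taken at $n$ times $1\le k_0<\dots<k_{n-1}$, with no other long step between them. By Step 1, all steps between them are short. Set $w_i=x_{k_i}/|x_{k_i}|$ for $i<n$, and $w_n=y_{k_{n-1}}/|y_{k_{n-1}}|$. By \eqref{far}, $|t(w_i)|\le e^{-4\beta L}$ for all $i\le n$. By \eqref{moves}, $\dist(w_{i+1},y_{k_i})\le C_0Ne^{-\gamma L/2}$ for $i<n$. Since $D\widehat F(w_i)y_{k_i}=0$, we obtain $\Psi(w_0,\dots,w_n)\le CNe^{-\gamma L/2}$. This is impossible for large $L$. Hence there are at most $n-1$ long steps at positive times, and at most $n$ in all.

\emph{Step 3. Proof of \eqref{claim}.} By Steps 1 and 2, at most $n+1$ steps are not short. They divide the time interval $[0,m]$ into at most $n+2$ runs of short steps, some of which may be empty. A short step satisfies $R'\le|1-\theta|R\,(1+e^{-\gamma L/2})$. Since \eqref{bad} fails up to time $m$, any two times $i\le j$ in the same run satisfy
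\begin{equation}\label{run}
0\le\ln R_j\le\ln R_i-\kappa(j-i)+\eta L+Ne^{-\gamma L/2}\le\ln R_i-\kappa(j-i)+L .
\end{equation}
Number the runs by $r=0,1,\dots$, and put $M_r=(2h+4)^rL$. We show by induction that $\ln R\le M_r$ at the start of run $r$. This holds for $r=0$. If it holds for $r$, then \eqref{run} gives $\ln R\le2M_r$ throughout that run. By \eqref{os2} and $V_0=L$, we then have $V\le(2h+3)M_r$ throughout the run. By \eqref{os1}, the next run starts with $\ln R\le M_{r+1}$.

As $r\le n+1$, it follows that $V_k\le K_1L$ for all $k\le m$. By \eqref{run}, run $r$ has at most $2M_r/\kappa\le K_1L/\kappa$ steps. Thus $m\le(n+2)K_1L/\kappa+n+1<N$, and \eqref{claim} is proved.

\emph{Step 4. Conclusion.} By \eqref{claim}, we have $\sigma\le N\le KL$ for a constant $K$, and $V_{\sigma-1}\le K_1L$. Hence \eqref{os1} gives
\[
V_\sigma\le(h+2)K_1L+C_0\Big(1+\sum_{k=1}^N\xi_k\Big),
\]
so $\E_zV_\sigma^2\le CL^2$ by Lemma \ref{tail}. Outside $B$ we have $V_\sigma\le L/2$. Therefore, by \eqref{PB},
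\[
\E_zV_\sigma\le\frac L2+CL\sqrt{\PP(B)}\le\frac34L .\qedhere
\]
\end{proof}

The next lemma rests on the classical idea of following the Newton flow (see \cite{HS,Smale}). It is the only place where the sector in Assumption \ref{asp} is used.

\begin{lem}\label{access}
For every compact set $\K\subset\Omega$ and every $\eps>0$, there are $m\ge1$ and $p>0$ such that $\PP_z\{T_\eps\le m\}\ge p$ for all $z\in\K$.
\end{lem}
\begin{proof}
Fix $z\in\Omega$ and let $v=-DF^{-1}WF$. The algebraic set
\[
\Gamma=\{(w,a)\in\C^n\times\C: f_i(w)=a^{d_i}f_i(z),\ 1\le i\le n\}
\]
is a smooth curve near each of its points with $w\in\Omega$. Let $\Gamma_0$ be its irreducible component through $(z,1)$. The function $\det DF(w)$ has finitely many zeros on $\Gamma_0$. Let $E$ be the set of their $a$-coordinates.

For $|\omega|=1$, consider the spiral $a(\tau)=e^{-\omega\tau/d}$, $\tau>0$. A given point lies on at most countably many of these spirals. We can therefore choose $\omega$ with $|\arg\omega|<\min\{\alpha_0,\pi/2\}$ whose spiral avoids $E$.

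The solution of $\dot w=\omega v(w)$, $w(0)=z$, in $\Omega$ satisfies $f_i(w(\tau))=a(\tau)^{d_i}f_i(z)$. It is bounded because $F$ is proper. The path $(w(\tau),a(\tau))$ consists of smooth points of $\Gamma$, so it stays in $\Gamma_0$. If the maximal existence time $\tau_*$ were finite, then $w(\tau)$ would have a limit point outside $\Omega$ as $\tau\to\tau_*$, and this would give $a(\tau_*)\in E$. Thus the solution is global, and $F(w(\tau))\to0$. Choose $\tau>0$ such that $w(\tau)$ is within $\eps/2$ of a root.

The iteration \eqref{e1.2} with $\lambda_1=\dots=\lambda_m=\omega\tau/m$ is Euler's scheme for this differential equation. For large $m$ it stays in $\Omega$ and ends at distance less than $\eps$ from a root, and $\omega\tau/m$ belongs to the support of $\nu$. By continuity, $\PP_{z'}\{T_\eps\le m\}$ has a positive lower bound for $z'$ in a neighborhood of $z$. A finite cover of $\K$ completes the proof.
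\end{proof}

\begin{lem}\label{local}
Let $\zeta$ be a root of $F$. If $z$ is sufficiently close to $\zeta$, then $Z_k\to\zeta$ exponentially fast with probability at least $1-C|z-\zeta|$.
\end{lem}
\begin{proof}
Put $e_k=DF(\zeta)(Z_k-\zeta)$, and let $\|\cdot\|_1$ be the $\ell^1$ norm. Near $\zeta$,
\begin{equation}\label{lin}
e_{k+1}=(I-\lambda_{k+1}W)e_k+\lambda_{k+1}O(\|e_k\|_1^2).
\end{equation}
By \eqref{contr}, there are $r>0$ and $\rho_0\in(0,1)$ such that $\E(\|e_{k+1}\|_1\mid Z_k)\le\rho_0\|e_k\|_1$ whenever $\|e_k\|_1\le r$. Let $\tau$ be the first time at which $\|e_k\|_1>r$. Then $\rho_0^{-(k\wedge\tau)}\|e_{k\wedge\tau}\|_1$ is a nonnegative supermartingale. It follows that $\PP\{\tau<\infty\}\le\|e_0\|_1/r$, and that $\|e_k\|_1=O(\rho_0^k)$ a.s.\ on $\{\tau=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\K=\{V\le L_0\}$, and let $\tau_\K$ be the first time $k\ge0$ with $Z_k\in\K$. Starting from $\sigma_0=0$, apply Proposition \ref{drift} repeatedly by the strong Markov property. This gives stopping times $\sigma_0<\sigma_1<\cdots$, up to the first index $j_*$ with $Z_{\sigma_{j_*}}\in\K$. We have $\E_z[V(Z_{\sigma_j});\,j<j_*]\le(3/4)^jV(z)$ and $\sigma_{j+1}-\sigma_j\le KV(Z_{\sigma_j})$. Summing over $j$ yields
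\begin{equation}\label{return}
\E_z\tau_\K\le4KV(z)\quad\text{for all }z\in\Omega .
\end{equation}

Take $m$ and $p$ from Lemma \ref{access}. After time $\tau_\K$, divide the orbit into trials. A trial starts in $\K$, performs $m$ steps, and then continues until the orbit is in $\K$. By \eqref{os1} and Lemma \ref{tail}, $\sup_{z\in\K}\E_zV(Z_m)<\infty$. Hence, by \eqref{return}, the conditional mean length of a trial is bounded by a constant $C'_\eps$. Each trial comes within distance $\eps$ of a root with conditional probability at least $p$. Therefore
\[
\E_zT_\eps\le4KV(z)+C'_\eps/p .
\]
Since $V=(h+1)\ln R-\ln|\det DF|$, this proves (a).

In particular, $T_\eps<\infty$ a.s. By Lemma \ref{local} and the strong Markov property at $T_\eps$, the orbit converges exponentially fast to a root with probability at least $1-C\eps$. Letting $\eps\to0$ proves the first assertion.

For (b) we have $W=I$. Since $\nu$ has no atoms, almost surely no $Z_k$ is a root. By the Borel--Cantelli lemma, $|\lambda_k|\le k^2$ and $|1-\lambda_k|\ge1/k$ for all large $k$. Apply \eqref{lin} at $\zeta=Z_\infty$. As $e_k$ tends to zero exponentially fast, we get
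\[
\ln\|e_{k+1}\|_1-\ln\|e_k\|_1-\ln|1-\lambda_{k+1}|\to0\quad\text{a.s.}
\]
The strong law of large numbers gives the limit in (b), and Jensen's inequality shows that it is negative.
\end{proof}

\section{Divergence}\label{sec:div}
In this section all degrees equal $d$, so the iteration is \eqref{e1.1}. We show that Sumi's theorem fails for systems in two different ways. The first result shows that simple roots and the absence of roots at infinity do not suffice. It applies to all of Sumi's laws and to all laws satisfying Assumption \ref{asp}.

\begin{thm}\label{escape}
Let $n\ge2$ and $d\ge6$. For generic $(c_1,c_2)\in\C^2$, the system
\begin{equation}\label{ex}
F(z)=\big(z_1^d+z_2^{d-1}-c_1,\ z_2^d+z_1^{d-1}-c_2,\ z_3^d-1,\ \dots,\ z_n^d-1\big)
\end{equation}
satisfies {\rm(A1)}. Let $\nu$ be any law without atoms for which $\ln|\lambda|$ and $\ln|d-\lambda|$ are integrable. For every $\eps>0$ there is $M>0$ such that
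\[
\PP_z\big\{\ln|Z_k|\ge(3/2)^kM\ \text{ for all }k\ge0\big\}\ge1-\eps
\]
whenever $z\in\Omega$, $\ln|z_1|\ge M$ and $|z_2|\ge|z_1|^2$.
\end{thm}

The second result shows that no law with compact support in $\Lambda$ works in all dimensions, even for generic systems.

\begin{thm}\label{trap}
For every $r\in(0,1)$ there are $n_*$ and $d_*$ with the following property. If $n\ge n_*$ and $d\ge d_*$, then there are nonempty open sets $\mathcal V\subset\Pol(d,\dots,d)$ and $U\subset\C^n$ such that, for $F\in\mathcal V$, $Z_0\in U$ and every sequence with $|\lambda_k-1|\le r$, the orbit \eqref{e1.1} is well defined and bounded but does not converge.
\end{thm}

In the first construction, long steps alternate forever between two coordinate directions, which is the behavior that (A3) excludes. In the second, the orbit is forced around a cycle of disjoint polydiscs.

\begin{proof}[Proof of Theorem \ref{escape}]
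There are no roots at infinity, and by Sard's theorem the roots are simple for generic $(c_1,c_2)$. The orbit stays in $\Omega$ a.s., since $\nu$ has no atoms. Its first two coordinates, which we call $(u,w)$, evolve without reference to the others. The corresponding coordinates of $y$ in \eqref{step} are
\[
y^{(1)}=-\frac{dw^{d-1}b_1-(d-1)w^{d-2}b_2}{\Delta},\qquad
y^{(2)}=-\frac{du^{d-1}b_2-(d-1)u^{d-2}b_1}{\Delta},
\]
where $b_1=w^{d-1}-dc_1$, $b_2=u^{d-1}-dc_2$ and $\Delta=(uw)^{d-2}(d^2uw-(d-1)^2)$.

Suppose that $\alpha=\ln|u|\ge M$ and $\beta=\ln|w|\ge2\alpha$. As $M\to\infty$, we have $y^{(1)}=-d^{-1}(w/u)^{d-1}(1+o(1))$ and $y^{(2)}=o(1)$, uniformly in this region. In particular,
\[
\ln|y^{(1)}|\ge(d-1)(\beta-\alpha)-C\ge\tfrac52\beta-C .
\]
Put $\chi=\max\{|\ln|\theta||,|\ln|1-\theta||\}$, and suppose that $\chi\le\alpha/10$. Then $\chi\le\beta/20$. For large $M$, the new coordinates $u'=(1-\theta)u+\theta y^{(1)}$ and $w'=(1-\theta)w+\theta y^{(2)}$ satisfy
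\[
\ln|u'|\ge2.4\,\beta,\qquad0.9\,\beta\le\ln|w'|\le1.1\,\beta .
\]
Thus $\ln|w'|\ge\frac32\alpha$ and $\ln|u'|\ge2\ln|w'|$. This is the initial situation with the two coordinates exchanged, and the same estimates apply again.

By induction, the required growth holds if $\chi_k\le(3/2)^{k-1}M/10$ for all $k\ge1$. By Markov's inequality, this event has probability at least $1-30\,\E\chi/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trap}]
Fix $\varrho\in(r,1)$. Choose $q\in(0,1)$ close to $1$, and then an integer $m\ge2$, such that
\begin{equation}\label{qm}
r(1-q+\varrho)<\varrho q,\qquad r(1+2q^{m-1})<\varrho .
\end{equation}
Define a sequence of period $2m$ by $c_j=q^j$ and $c_{m+j}=-q^j$ for $0\le j<m$. Let $B_j$ be the closed disc with center $c_j$ and radius $\varrho|c_j|$. It lies in the open right or left half-plane according to the sign of $c_j$. By \eqref{qm},
\begin{equation}\label{nest}
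r\big(|c_{j+1}-c_j|+\varrho|c_j|\big)<\varrho|c_{j+1}|\quad\text{for all }j .
\end{equation}

First let $n=2m$. For $i\in\mathbb Z/n\mathbb Z$, put
\[
U_i=B_{i+1}\times\dots\times B_{i+n},\qquad a_i=(c_{i+1},\dots,c_{i+n}).
\]
The sets $U_i$ have different sign patterns, so they lie in different components of $O=\{z:\operatorname{Re}z_j\ne0\text{ for all }j\}$. Let $g:O\to\C^n$ equal $a_{i+1}$ on the component containing $U_i$, and zero on the remaining components. For $F_0(z)=z-g(z)$, the relaxed Newton map on $U_i$ is
\[
z\mapsto a_{i+1}+(1-\lambda)(z-a_{i+1}).
\]
By \eqref{nest}, it maps $U_i$ into the interior of $U_{i+1}$ whenever $|\lambda-1|\le r$. By compactness, the same is true for every holomorphic $F$ that is sufficiently $C^1$-close to $F_0$ on $\bigcup_iU_i$.

By Runge's theorem, the indicator function of the right half-plane is a locally uniform limit of polynomials on $\{\operatorname{Re}w\ne0\}$. The map $g$ is a polynomial in the values of this function at $z_1,\dots,z_n$. Hence $F_0$ is a locally uniform limit of polynomial maps on $O$, and the derivatives converge as well. Choose a sufficiently close polynomial map, and let $d_*$ be its degree. For $d\ge d_*$, let $\mathcal V$ be a small neighborhood of this map in $\Pol(d,\dots,d)$, and let $U$ be the interior of $U_0$. Every orbit from $U$ visits the disjoint compact sets $U_i$ in cyclic order, so it cannot converge.

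For $n>2m$, add the equations $z_j=0$, $j>2m$, and multiply each $U_i$ by the closed unit polydisc. The same argument applies, so we may take $n_*=2m$.
\end{proof}

\section{Examples and Discussion}\label{sec:dis}
\subsection{Examples}
The following laws satisfy Assumption \ref{asp}. By Theorems \ref{generic} and \ref{main}, each of them makes \eqref{e1.1} converge almost surely, from every noncritical point, for almost every system of any degree $d\ge3$ in any dimension $n\ge2$.

\begin{example}
Let $\lambda$ be uniform on $\Lambda$. Then $\E|1-\lambda|=2/3$, and the limit in Theorem \ref{main}(b) is $-1/2$. By Theorem \ref{trap}, no smaller concentric disc works in all dimensions.
\end{example}

\begin{example}
Let $\lambda=1+\sigma\mathcal N$, where $\mathcal N$ has density $\pi^{-1}e^{-|w|^2}$ on $\C$ and $0<\sigma\le1$. Then $\E|1-\lambda|=\sigma\sqrt\pi/2<1$. The limit in Theorem \ref{main}(b) is $\ln\sigma-\gamma_E/2$, where $\gamma_E$ is Euler's constant. Thus an arbitrarily small Gaussian perturbation of the usual step size is enough.
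\end{example}

\subsection{Discussion}
We end with two results for systems that Theorem \ref{generic} does not cover. The first shows that every system satisfying (A1) can be solved after a generic substitution. This includes \eqref{ex} and quadratic systems in all dimensions.

\begin{thm}\label{subst}
Let $\Phi$ be a system of any positive degrees that satisfies {\rm(A1)}, and let $e\ge\max\{3,2n-2\}$. For generic $G\in\Pol(e,\dots,e)$, the system $F=\Phi\circ G$ is admissible. Consequently, under Assumption \ref{asp}, the orbit \eqref{e1.2} of every noncritical point of $F$ is such that $G(Z_k)$ converges almost surely to a root of $\Phi$.
\end{thm}
\begin{proof}
We may assume that $G$ is admissible and that $G-\zeta$ satisfies (A1) for every root $\zeta$ of $\Phi$. Since
\[
\widehat F=\widehat\Phi(\widehat G,t^e),\qquad A_F=A_\Phi(\widehat G,t^e)\,A_G,
\]
the system $F$ satisfies (A1). Write $\Phi_0=\widehat\Phi(\cdot,0)$ and $G_0=\widehat G(\cdot,0)$. The map $\Phi_0$ has finite fibers, so the set where $D\Phi_0$ has rank at most $r$ has dimension at most $r$. Hence $\det D\Phi_0\not\equiv0$, and $Y=\{(a,w):D\Phi_0(a)w=0\}$ has codimension at least $n$ in $\C^{2n}$.

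By (A2) for $G$, a line contained in $\Sigma_F$ must lie in $\{J_\Phi(\widehat G,t^e)=0\}$. Fix a line and $e+1$ distinct points on it. The values of $\widehat G$ at fixed representatives of these points can be prescribed independently. For each $\tau$, the polynomial $J_\Phi(\cdot,\tau)$ is nonzero, because its leading part is $\det D\Phi_0$. Thus the line imposes a condition of codimension at least $e+1>2n-2$ on $G$, and (A2) holds generically.

For (A3), take a configuration $(p_0,\dots,p_{m+1})$ as in the proof of Theorem \ref{generic}. By (A1) and Euler's identity, we need only consider those in which $p_{m+1}$ is not proportional to $p_m$. Then $p_{m+1}$ has a nonzero coordinate $u_l$ with $l<m$. The monomials $u_j^e$ $(j\le m)$, $u_j^{e-1}u_{j+1}$ $(j<m)$ and $u_m^{e-1}u_l$ are distinct. Hence the pairs $(G_0(p_j),DG_0(p_j)p_{j+1})$, $0\le j\le m$, can be prescribed independently. The condition that all of them lie in $Y$ has codimension at least $n(m+1)$, which exceeds \eqref{params}.
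\end{proof}

For two quadratic equations in two variables, the setting of \cite{HP}, no substitution is needed.

\begin{thm}\label{quad}
Under Assumption \ref{asp}, the conclusions of Theorem \ref{main} hold for generic $F\in\Pol(2,2)$.
\end{thm}
\begin{proof}
Generically, (A1) and (A2) hold and $D\widehat F$ has rank $2$ at every point of $H$. Indeed, these conditions are Zariski open, and the last two hold for $(z_1^2+2z_2,\,z_2^2+2z_1)$, for which $J=4(z_1z_2-t^2)$. Condition (A3) was used only in Step 2 of Proposition \ref{drift}, so it suffices to replace that step.

Consider the step at a time $k\ge1$. By \eqref{far}, $x=x_k$ is close to $H$. The vector of signed $2\times2$ minors of $D\widehat F(x)$ equals $J(x)y$ and has norm at least $c|x|^2$. Thus $|J(x)||y|\ge c|x|^2$. Since $\widehat F$ is quadratic, $D\widehat F(y)x=D\widehat F(x)y=0$. If $|y|\ge|x|$, then $y$ is also close to $H$, and the same argument gives $|J(y)||x|\ge c|y|^2$. In either case,
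\[
\|P_z\|\ge\max\{|J(x)|,|J(y)|\}\ge c\max\{|x|,|y|\}.
\]
As $h=2$, the bounds \eqref{os1} and \eqref{upper} yield $s'\le C_0R'/|J(x')|\le Ce^{2\xi}<e^{\gamma L}$. So long steps can occur only at times $0$ and $1$, and there are at most $n=2$ of them.
\end{proof}

Some questions remain open. We have not proved convergence without substitution for generic quadratic systems with $n\ge3$. For these systems the relation $A(p,0)q=0$ is symmetric in $p$ and $q$, so (A3) fails. For unequal degrees, our theorem concerns the weighted iteration \eqref{e1.2} and not \eqref{e1.1}. Finally, the constant in Theorem \ref{main}(a) comes from compactness, and we have no bound for it in terms of $n$, $d$ and the conditioning of $F$.

\end{document}
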